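\documentclass{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\bA}{{\mathbf{A}}}
\newcommand{\bB}{{\mathbf{B}}}
\newcommand{\bR}{{\mathbf{R}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bc}{{\mathbf{c}}}
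\newcommand{\bd}{{\mathbf{d}}}
\newcommand{\be}{{\mathbf{e}}}
\newcommand{\bn}{{\mathbf{n}}}
\newcommand{\bs}{{\mathbf{s}}}
\newcommand{\bw}{{\mathbf{w}}}

\title{Sharp linear bounds on regularity of $\FI^m$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
   For $m\geqslant 2$ and $0\leqslant d<r$, we show that an $\FI^m$-module with generators in degree $\leqslant d$ and relations in degree $\leqslant r$ has regularity at most $m(d+r)-2$, over any commutative ring. Over $\Z$, this value is attained for every $m$ and $d$ and all but finitely many $r$. Over a $\Q$-algebra, the regularity is at most $mr-2$, and this value is attained for all $m$, $d$, and $r$.
\end{abstract}

\maketitle

Write $\FI$ for the category of finite sets and injections, and $\FI^m$ for its $m$-th power. An $\FI^m$-module over a commutative ring $k$ is a functor from $\FI^m$ to $k$-modules. This article is about the largest regularity that such a module can have when it is generated in degree $\leqslant d$ and related in degree $\leqslant r$. The essential case is $d<r$, which we assume in this introduction.

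For $m=1$, Church and Ellenberg \cite[Theorem A]{ce} found the sharp bound $d+r-1$. Li and Yu \cite{liyu} asked for a bound when $m\geqslant 2$. Finiteness of the regularity is due to Gan and Li \cite{gl_product}, and Gan and Ta \cite[Theorem 1.6]{gt} bounded it by a recursively defined function $\rho_m(d,r)$. To our knowledge, theirs is the best bound available. It grows at least exponentially in $d$ when $m=2$, and at least like a tower of exponentials when $m=3$. We replace it by
\[ m(d+r)-2 \quad\mbox{in general}, \qquad\qquad mr-2 \quad\mbox{if $k$ is a $\Q$-algebra}, \]
and we construct modules attaining these values. For instance, $\rho_3(1,2)>2^{160}$, whereas the true maximum for $(m,d,r)=(3,1,2)$ is $7$ over $\Z$ and $4$ over $\Q$. There is no such gap between $\Z$ and $\Q$ when $m=1$.

The proof in \cite{gt} is an induction using shift and derivative functors. We work instead with the Koszul complex of the module of relations, and rely on two facts about $\FI$:
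\begin{itemize}
   \item Above degree $2d$, the Koszul complexes of the free $\FI$-modules generated in degree $\leqslant d$ have a contracting homotopy which is natural in the free module.
   \item Above degree $d+r$, such a homotopy preserves every submodule generated in degree $\leqslant r$.
\end{itemize}
Naturality lets us apply the homotopy in each of the $m$ coordinates independently, so the bounds for the separate coordinates add up.

We borrow several ideas from earlier work. The Koszul complex of an $\FI$-module comes from \cite{cefn, ce, gl_remark}. Our combinatorial input is a weak form of the connectivity theorem for chessboard complexes \cite{blvz}, together with an analogue for injections of the theorem of Graver and Jurkat \cite{gj} and Wilson \cite{wilson} on integral designs. In characteristic zero we use the notion of weight from \cite{cef}; see also \cite{ss}. We prove the statements that we need. Other aspects of $\FI^m$-modules are treated by Gadish \cite{gadish} and by Li and Ramos \cite{lira}. Gan and Ta \cite{gt_vi} have also obtained the bound $\rho_m(d,r)$ for finitely generated $\mathrm{VI}^m$-modules in nondescribing characteristic.

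Section \ref{sec:main} contains the statements. Section \ref{sec:koszul} sets up the Koszul complex, Section \ref{sec:extension} proves an extension lemma for linear combinations of injections, and Section \ref{sec:homotopy} constructs the homotopy. The upper bounds are deduced in Section \ref{sec:proof}, and the extremal modules are built in Section \ref{sec:sharp}.

\section{Main result} \label{sec:main}

\subsection{}
The commutative ring $k$ is arbitrary unless we say otherwise, and modules need not be finitely generated. Put $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. We order $\N^m$ coordinatewise and call its unit vectors $\be_1,\ldots,\be_m$. For $\bn\in\N^m$, put $|\bn|=n_1+\cdots+n_m$ and $[\bn]=([n_1],\ldots,[n_m])$.

It is convenient to allow all finite sets as objects of $\FI$; a skeleton, as used in \cite{gt}, gives an equivalent module category. An object $\bS=(S_1,\ldots,S_m)$ of $\FI^m$ has a \emph{type} and a \emph{degree}:
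\[ \#\bS=(|S_1|,\ldots,|S_m|), \qquad |\bS|=|S_1|+\cdots+|S_m|. \]
Inclusions $\bT\subseteq\bS$ and other set operations are taken coordinatewise. The value of an $\FI^m$-module $V$ at $\bS$ is written $V_\bS$, and a morphism $f$ acts by $f_*$.

For an object $\bA$, let $M(\bA)$ be the projective $\FI^m$-module with
\[ M(\bA)_\bS=k\,\FI^m(\bA,\bS), \]
the free $k$-module on the set of morphisms from $\bA$ to $\bS$. Direct sums of such modules are called \emph{free}.

\subsection{}
Our homological conventions are those of \cite{gt}. The functors $\HH_i$ are the left derived functors of $\HH_0$, where
\[ \HH_0(V)_\bS = V_\bS \Big/ \sum_{\bT\subsetneq\bS}\im(V_\bT\to V_\bS). \]
Let $t_i(V)$ be the supremum of the degrees $|\bS|$ with $\HH_i(V)_\bS\neq 0$, or $-1$ if there are none. The \emph{regularity} of $V$ is
\[ \reg(V)=\sup\{t_i(V)-i \mid i\geqslant 0\}. \]

The module $V$ is \emph{generated in degree $\leqslant d$} when $t_0(V)\leqslant d$. It is \emph{generated in degree $\leqslant d$ and related in degree $\leqslant r$} when $V\cong P/U$ with $P$ free, $t_0(P)\leqslant d$, and $t_0(U)\leqslant r$. For $d\leqslant r$, the long exact homology sequence shows that this is equivalent to
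\begin{equation} \label{eq:presentation}
   t_0(V)\leqslant d \quad\mbox{and}\quad t_1(V)\leqslant r.
\end{equation}

\subsection{}
Here is the main result.

\begin{theorem} \label{main}
   Let $m\geqslant 2$ and $0\leqslant d<r$. Suppose that the $\FI^m$-module $V$ is generated in degree $\leqslant d$ and related in degree $\leqslant r$.
   \begin{enumerate}[(i)]
      \item One has $\reg(V)\leqslant m(d+r)-2$.
      \item If $k$ is a $\Q$-algebra, then $\reg(V)\leqslant mr-2$.
   \end{enumerate}
\end{theorem}

The matching lower bound holds in every homological degree $i\geqslant 2$.

\begin{theorem} \label{sharp}
   Let $m\geqslant 2$ and $0\leqslant d<r$. Suppose that $\binom{r}{1},\ldots,\binom{r}{d}$ generate a proper ideal of $k$. Then some finitely generated $\FI^m$-module $V$, generated in degree $\leqslant d$ and related in degree $\leqslant r$, satisfies
   \[ t_i(V)=i+m(d+r)-2 \quad\mbox{ for all } i\geqslant 2. \]
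\end{theorem}

\begin{remark} \label{rem:sharp}
   (a) For $d=0$, the hypothesis of Theorem \ref{sharp} only says that $k\neq 0$. Hence Theorem \ref{main}(ii) is sharp for all $m$, $d$, $r$ and every nonzero $\Q$-algebra.

   (b) Suppose that a prime $p$ is not invertible in $k$, and that $r$ is divisible by a power $q>d$ of $p$. Then the hypothesis holds, because $(1+x)^r\equiv(1+x^q)^{r/q} \pmod p$. So Theorem \ref{main}(i) is sharp for infinitely many $r$ over any field of positive characteristic. Over $\Z$, it is sharp whenever $r$ does not divide $\lcm(1,\ldots,d)$.

   (c) We do not determine the exact maximum over $\Z$ for the remaining pairs, the first of which is $(d,r)=(3,6)$, nor over a given field of positive characteristic when the hypothesis fails. Over $\Z$, the possible loss is small. If $p$ is the largest prime $\leqslant r$, then Theorem \ref{sharp} for the pair $(\min\{d,p-1\},p)$ gives a module whose regularity is within $2m(r-p)$ of our bound, and $r-p=o(r)$ by the prime number theorem.
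\end{remark}

The restriction $d<r$ is removed by the next statement, which sharpens \cite[Corollary 1.7]{gt}.

\begin{corollary} \label{main_corollary}
   Let $m\geqslant 2$, and let $V$ be an $\FI^m$-module for which $t_0(V)$ and $r=t_1(V)$ are finite. If $r\leqslant 0$, then $\HH_i(V)=0$ for all $i\geqslant 1$. If $r\geqslant 1$, then for all $i\geqslant 1$,
   \[ t_i(V)\leqslant i+m\bigl(\min\{t_0(V),r-1\}+r\bigr)-2, \]
   and $t_i(V)\leqslant i+mr-2$ when $k$ is a $\Q$-algebra.
\end{corollary}

\section{Koszul complex} \label{sec:koszul}

\subsection{}
Let $m\geqslant 1$, and let $\bS$ be an object of $\FI^m$. Choose a total order on the disjoint union of the $S_j$ in which $S_1$ comes first, then $S_2$, and so on. For an $\FI^m$-module $V$, define a cochain complex $C(V;\bS)$ by
\[ C^s(V;\bS)=\bigoplus_{\bT\subseteq\bS,\ |\bT|=s}V_\bT. \]
On the summand $V_\bT$, the differential $\delta$ is the sum over $x\in\bS\setminus\bT$ of the maps $V_\bT\to V_{\bT\cup\{x\}}$ induced by inclusion, each multiplied by $(-1)^{|\{y\in\bT \,\mid\, y<x\}|}$. This complex is an exact functor of $V$.

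Let $W$ be a functor from the groupoid of isomorphisms of $\FI^m$ to $k$-modules. The \emph{induced} $\FI^m$-module $I(W)$ is given by
\[ I(W)_\bT=\bigoplus_{\bR\subseteq\bT}W_\bR, \]
where a morphism $f$ carries $W_\bR$ to $W_{f(\bR)}$. Sorting injections by their images shows that free modules are induced.

The case $m=1$ of the following lemma is found in \cite{ce, gl_remark}.

\begin{lemma} \label{lem:koszul}
   \begin{enumerate}[(i)]
      \item The complex $C(I(W);\bS)$ is homotopy equivalent to $W_\bS$ placed in degree $|\bS|$.
      \item For every $V$ and $i\geqslant 0$, one has $\HH_i(V)_\bS\cong H^{|\bS|-i}(C(V;\bS))$.
   \end{enumerate}
\end{lemma}

\begin{proof}
   (i) Let $\Lambda$ be the exterior algebra over $k$ on generators $\xi_x$, $x\in\bS$, with differential given by left multiplication by $\sum_x\xi_x$. Let $\Lambda_\bR$ be the subcomplex spanned by the monomials that contain $\xi_x$ for all $x\in\bR$. Then
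   \[ C(I(W);\bS)=\bigoplus_{\bR\subseteq\bS}W_\bR\otimes_k\Lambda_\bR. \]
   If $x\in\bS\setminus\bR$, the odd derivation $\partial/\partial\xi_x$ is a contracting homotopy of $\Lambda_\bR$. This leaves the summand $\bR=\bS$.

   (ii) The right side is a homological $\delta$-functor of $V$. It equals $\HH_0(V)_\bS$ for $i=0$, and by (i) it vanishes on free modules for $i\geqslant 1$.
\end{proof}

Consequently, for any $c\in\N$,
\begin{equation} \label{eq:criterion}
   \reg(V)<c \iff H^s(C(V;\bS))=0 \mbox{ for all $\bS$ and all $s\geqslant c$}.
\end{equation}

\subsection{}
The next lemma is needed only for Corollary \ref{main_corollary}. It is a variant of the reduction used to prove \cite[Corollary 1.7]{gt}.

\begin{lemma} \label{lem:lower}
   Let $a\in\N$, and suppose that $t_0(V)\leqslant a$ and $t_1(V)\leqslant a$. Let $V'$ be the submodule of $V$ generated by the $V_\bS$ with $|\bS|<a$. Then $\HH_i(V')\cong\HH_i(V)$ for all $i\geqslant 1$.
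\end{lemma}

\begin{proof}
   Let $Q=V/V'$. The exact sequence $\HH_1(V)\to\HH_1(Q)\to\HH_0(V')$ gives $t_1(Q)\leqslant a$. Put $W_\bR=Q_\bR$ if $|\bR|=a$, and $W_\bR=0$ otherwise. The natural map $I(W)\to Q$ is surjective, and its kernel $K$ is zero in degrees $\leqslant a$. On the other hand,
   \[ t_0(K)\leqslant\max\{t_1(Q),t_0(I(W))\}\leqslant a. \]
   So $K=0$. By Lemma \ref{lem:koszul}, $\HH_i(Q)=0$ for $i\geqslant 1$, and the long exact sequence finishes the proof.
\end{proof}

\section{Extension lemma} \label{sec:extension}

\subsection{}
In this section $m=1$. An element $x\in M(A)_T$ is a linear combination of injections $A\to T$. Precomposing with an injection $g:B\to A$ gives an element $xg\in M(B)_T$, which we write $x|_B$ when $g$ is an inclusion. The map $x\mapsto xg$ is a homomorphism of $\FI$-modules.

For a totally ordered finite set $A$, define a chain complex $X(A)$ of $\FI$-modules by
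\[ X_q(A)=\bigoplus_{B\subseteq A,\ |B|=q}M(B), \qquad \partial x=\sum_{l=1}^q(-1)^{l-1}x|_{B\setminus\{b_l\}}, \]
where $x\in M(B)_T$ and $B=\{b_1<\cdots<b_q\}$. Up to a shift, $X(A)_T$ is the augmented chain complex of the chessboard complex on $A\times T$. The following is a weak form of the connectivity theorem in \cite{blvz}.

\begin{lemma} \label{lem:chess}
   Let $q\in\N$. If $|A|>q$ and $|T|>2q$, then $H_q(X(A)_T)=0$.
\end{lemma}

\begin{proof}
   We use induction on $q$. Let $\alpha$ be the least element of $A$, and choose $\tau\in T$. The complex $X=X(A)_T$ has a basis consisting of the injections $f:B\to T$ with $B\subseteq A$.

   Let $Y$ be the subcomplex spanned by the $f$ such that either $f(\alpha)=\tau$, or $\alpha\notin B$ and $\tau\notin\im f$. It is the cone of the identity of $X(A\setminus\{\alpha\})_{T\setminus\{\tau\}}$, so it is acyclic. Let $Y'$ be the subcomplex spanned by $Y$ and all $f$ with $\tau\notin\im f$. Sort the basis of $Y'/Y$ by $t=f(\alpha)$, and the basis of $X/Y'$ by $\beta=f^{-1}(\tau)$. After adjusting signs, we get isomorphisms of complexes
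   \begin{align*}
      (Y'/Y)_\bullet &\cong \bigoplus_{t\in T\setminus\{\tau\}}X_{\bullet-1}(A\setminus\{\alpha\})_{T\setminus\{\tau,t\}},\\
      (X/Y')_\bullet &\cong \bigoplus_{\beta\in A\setminus\{\alpha\}}X_{\bullet-1}(A\setminus\{\beta\})_{T\setminus\{\tau\}}.
   \end{align*}
   Both have $H_q=0$. For $q=0$, they are zero in degree $0$. For $q\geqslant 1$, the induction hypothesis applies, since $|A|-1>q-1$ and $|T|-2>2(q-1)$. Hence $H_q(X)=0$.
\end{proof}

Define a submodule $N(A)$ of $M(A)$ by
\[ N(A)_T=\{x\in M(A)_T \mid x|_B=0 \mbox{ for all } B\subsetneq A\}. \]
The next bound can also be extracted from \cite[Theorem A]{ce}.

\begin{lemma} \label{lem:null}
   One has $H^s(C(N(A);S))=0$ for all $S$ and all $s>2|A|$. In particular, $N(A)$ is generated in degree $\leqslant 2|A|$.
\end{lemma}

\begin{proof}
   Let $Z_q$ be the kernel of $\partial$ on $X_q(A)$, so that $Z_{|A|}=N(A)$. We show by induction on $q$ that $H^s(C(Z_q;S))=0$ for $0\leqslant q\leqslant|A|$ and $s>2q$. For $Z_0=M(\emptyset)$, this follows from Lemma \ref{lem:koszul}(i).

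   Let $q\geqslant 1$ and $s>2q$, and put $D=\partial X_q(A)\subseteq Z_{q-1}$. There is an exact sequence
   \[ H^{s-1}(C(D;S))\to H^s(C(Z_q;S))\to H^s(C(X_q(A);S)). \]
   The right term is zero by Lemma \ref{lem:koszul}(i), as $s\neq q$. The left term involves only the $D_T$ with $|T|\geqslant s-2>2(q-1)$, and for these $D_T=(Z_{q-1})_T$ by Lemma \ref{lem:chess}. So the left term equals $H^{s-1}(C(Z_{q-1};S))$, which is zero by induction.

   The last assertion follows from \eqref{eq:criterion}.
\end{proof}

\subsection{}
Call a family of elements $x_B\in M(B)_T$, indexed by some subsets $B$ of $A$, \emph{compatible} if $x_B|_{B'}=x_{B'}$ whenever $B'\subseteq B$. The following is the analogue for injections of the existence theorem for integral designs \cite{gj, wilson}. Labelled designs are studied in much greater generality by Keevash \cite{keevash}; what matters for us is the exact threshold on $|T|$.

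\begin{lemma} \label{lem:extension}
   Let $d\geqslant -1$ and $|T|\geqslant|A|+d$. Let $(x_B)$ be a compatible family indexed by all $B\subseteq A$ with $|B|\leqslant d$. Then there is an $x\in M(A)_T$ such that $x|_B=x_B$ for all these $B$.
\end{lemma}

\begin{proof}
   We use induction on $d$. For $d=-1$, take $x=0$. Let $d\geqslant 0$. Subtracting the restrictions of a solution for $d-1$, we may assume that $x_B=0$ for $|B|<d$. Then $x_B\in N(B)_T$ for $|B|=d$.

   It now suffices to find, for each $d$-element subset $B\subseteq A$ and each $y\in N(B)_T$, an element $\hat y\in M(A)_T$ such that
   \[ \hat y|_B=y, \qquad \hat y|_{B'}=0 \quad\mbox{ if } B\not\subseteq B'. \]
   By Lemma \ref{lem:null} and linearity, we may assume that $y\in N(B)_{T'}$ for a subset $T'\subseteq T$ with $|T'|\leqslant 2d$. Since $|T\setminus T'|\geqslant|A|-d$, there is an injection $g:A\setminus B\to T\setminus T'$. Let $\hat y=y\sqcup g$ be obtained by extending every injection occurring in $y$ by $g$. Then
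   \[ \hat y|_{B'}=y|_{B\cap B'}\sqcup g|_{B'\setminus B}, \]
   which is $y$ if $B'=B$, and is zero if $B\cap B'\neq B$.
\end{proof}

\section{Contracting homotopy} \label{sec:homotopy}

\subsection{}
We keep $m=1$ in this subsection.

\begin{definition}
   Let $d\in\N$, and let $T$, $T'$ be finite sets. A \emph{$d$-operator} $\theta$ from $T$ to $T'$ is a family of $k$-linear maps
   \[ \theta_A:M(A)_T\to M(A)_{T'} \qquad (|A|\leqslant d) \]
   which is natural in $A$: one has $\theta_B(xg)=\theta_A(x)g$ for every injection $g:B\to A$.
\end{definition}

Every injection $T\to T'$ gives a $d$-operator, but we are interested in the case $|T'|<|T|$. These operators are close relatives of the designs used in Nullstellensatz lower bounds for the pigeonhole principle \cite{bceip}. On a small subset of $T$, a $d$-operator agrees with a linear combination of injections:

\begin{lemma} \label{lem:local}
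   Let $\theta$ be a $d$-operator from $T$ to $T'$, and let $f:R\to T$ be an injection. If $|T'|\geqslant|R|+d$, then there is an $x\in M(R)_{T'}$ such that
   \[ \theta_A(fg)=xg \quad\mbox{ for all injections $g:A\to R$ with $|A|\leqslant d$}. \]
\end{lemma}

\begin{proof}
   The elements $\theta_B(f|_B)$, for $B\subseteq R$ with $|B|\leqslant d$, form a compatible family. Lemma \ref{lem:extension} gives an $x$ for which the formula holds whenever $g$ is an inclusion. Any $g$ is a bijection followed by an inclusion, so the general case follows by naturality.
\end{proof}

\begin{proposition} \label{prop:homotopy}
   Let $d\in\N$, and let $S$ be a totally ordered finite set. Abbreviate $C^s(M(A);S)$ to $C^s(A)$. There are $k$-linear maps
   \[ h^s_A:C^s(A)\to C^{s-1}(A) \qquad (s>2d,\ |A|\leqslant d), \]
   natural in $A$, such that
   \begin{equation} \label{eq:homotopy}
      \delta h^s_A+h^{s+1}_A\delta=\id \quad\mbox{ on $C^s(A)$, for all $s>2d$}.
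   \end{equation}
\end{proposition}

\begin{proof}
   Let $0\leqslant a\leqslant d$. Assume that the maps have been constructed for all sets with fewer than $a$ elements, naturally with respect to injections between such sets. Let $A=[a]$ and $G=\Aut(A)$. The group $G$ acts freely by precomposition on the injections with source $A$. Hence each $C^s(A)$ is a free right $kG$-module, and $\delta$ is $kG$-linear. Below, $s$ always denotes an integer $>2d$.

   \medskip

   {\bf Step 1. Extend the maps naturally.}

   Choose a $kG$-basis of $C^s(A)$, and let $u$ belong to it. The elements $h^s_B(u|_B)$, for $B\subsetneq A$, give a compatible family for each subset $T\subseteq S$ of size $s-1$. Since $s-1\geqslant a+(a-1)$, Lemma \ref{lem:extension} yields an element $\tilde h^s(u)\in C^{s-1}(A)$ with these restrictions. Extend $\tilde h^s$ to a $kG$-linear map. Then
   \begin{equation} \label{eq:natural}
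      \tilde h^s(v)g=h^s_B(vg)
   \end{equation}
   for every $v\in C^s(A)$ and every injection $g:B\to A$ with $|B|<a$. Indeed, for a basis element $v=u$, this follows by factoring $g$ through its image. For $v=u\sigma$ with $\sigma\in G$, it is the same identity for $u$ and $\sigma g$.

   \medskip

   {\bf Step 2. Correct the error.}

   Define a $kG$-linear endomorphism of $C^s(A)$ by
   \[ \varepsilon^s=\id-\delta\tilde h^s-\tilde h^{s+1}\delta. \]
   Then $\delta\varepsilon^s=\varepsilon^{s+1}\delta$. By \eqref{eq:natural} and by \eqref{eq:homotopy} for smaller sets, $\varepsilon^s(v)|_B=0$ for all $B\subsetneq A$. So $\varepsilon^s$ takes values in $C^s(N(A);S)$.

   By descending induction on $s$, we construct $kG$-linear maps
   \[ \lambda^s:C^s(A)\to C^{s-1}(N(A);S) \quad\mbox{ with }\quad \delta\lambda^s+\lambda^{s+1}\delta=\varepsilon^s. \]
   For $s>|S|$, take $\lambda^s=0$. Once the maps with index $>s$ are given, we have
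   \[ \delta(\varepsilon^s-\lambda^{s+1}\delta)=(\varepsilon^{s+1}-\delta\lambda^{s+1})\delta=\lambda^{s+2}\delta\delta=0. \]
   Since $s>2a$, Lemma \ref{lem:null} shows that $\varepsilon^s-\lambda^{s+1}\delta$ takes values in $\delta C^{s-1}(N(A);S)$. Its source is a free $kG$-module, so it has a lift $\lambda^s$.

   \medskip

   Put $h^s_A=\tilde h^s+\lambda^s$. Then \eqref{eq:homotopy} holds. Identity \eqref{eq:natural} remains true for $h^s_A$, because $\lambda^s$ takes values in the complex of $N(A)$. Finally, transport $h^s_A$ to every other $a$-element set along a bijection. By $kG$-linearity, the result does not depend on the bijection and is natural. This completes the induction on $a$.
\end{proof}

Note that for $T,T'\subseteq S$ with $|T|=s$ and $|T'|=s-1$, the components $M(A)_T\to M(A)_{T'}$ of the maps $h^s_A$ form a $d$-operator.

\subsection{}
Now let $m$ be arbitrary. Fix $\bd\in\N^m$ and a free $\FI^m$-module with a decomposition
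\[ P=\bigoplus_\mu M(\bA^\mu), \qquad \#\bA^\mu\leqslant\bd \mbox{ for all } \mu. \]
Thus
\[ P_\bT=\bigoplus_\mu M(A^\mu_1)_{T_1}\otimes\cdots\otimes M(A^\mu_m)_{T_m}. \]
Suppose that $\bT$ and $\bT'$ agree outside the $j$-th coordinate, and that $\theta$ is a $d_j$-operator from $T_j$ to $T'_j$. Applying $\theta$ to the $j$-th tensor factor of each summand gives a map $\theta^{(j)}:P_\bT\to P_{\bT'}$.

\begin{definition}
   Let $\bc\in\N^m$. A submodule $U\subseteq P$ is \emph{$\bc$-stable} (relative to $\bd$) if $\theta^{(j)}(U_\bT)\subseteq U_{\bT'}$ for all $j$, $\bT$, $\bT'$, $\theta$ as above with $|T'_j|\geqslant c_j$.
\end{definition}

Sums and intersections of $\bc$-stable submodules are $\bc$-stable. A $\bc$-stable submodule is $\bc'$-stable for all $\bc'\geqslant\bc$.

\begin{lemma} \label{lem:stable}
   Suppose that $U\subseteq P$ is generated by elements $u\in P_\bR$, for various $\bR$ with $\#\bR+\bd\leqslant\bc$. Then $U$ is $\bc$-stable.
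\end{lemma}

\begin{proof}
   The $k$-module $U_\bT$ is spanned by the elements $f_*(u)$, where $u\in P_\bR$ is a generator and $f=(f_1,\ldots,f_m):\bR\to\bT$. Let $\theta$ be a $d_j$-operator from $T_j$ to $T'_j$ with $|T'_j|\geqslant c_j\geqslant|R_j|+d_j$. Lemma \ref{lem:local}, applied to $\theta$ and $f_j$, gives a linear combination $x=\sum_\phi a_\phi\phi$ of injections $\phi:R_j\to T'_j$. Evaluating on the basis of $P_\bR$, we see that
   \[ \theta^{(j)}f_*=\sum_\phi a_\phi\,(f_1,\ldots,f_{j-1},\phi,f_{j+1},\ldots,f_m)_* \]
   as maps $P_\bR\to P_{\bT'}$. The right side sends $u$ into $U_{\bT'}$.
\end{proof}

Both parts of Theorem \ref{main} will be derived from the following proposition.

\begin{proposition} \label{prop:key}
   Let $\bc\in\N^m$ satisfy $c_j>2d_j$ for all $j$. Let $U=U_1+\cdots+U_m$, where each $U_j$ is a $(\bc-\be_j)$-stable submodule of $P$. Then
   \[ \reg(U)\leqslant|\bc|-1. \]
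\end{proposition}

\begin{proof}
   Fix $\bS$, and drop it from the notation for Koszul complexes. By \eqref{eq:criterion}, we must show that $H^s(C(U))=0$ for $s\geqslant|\bc|$.

   \medskip

   {\bf Step 1. Define a homotopy in each coordinate.}

   With the usual sign rule for tensor products of complexes,
   \[ C(P)=\bigoplus_\mu C(M(A^\mu_1);S_1)\otimes\cdots\otimes C(M(A^\mu_m);S_m). \]
   Write $\delta=\delta_1+\cdots+\delta_m$, where $\delta_j$ comes from the $j$-th factor. For $\bs\in\N^m$, let $C^\bs(P)$ be the sum of the $P_\bT$ with $\bT\subseteq\bS$ and $\#\bT=\bs$; use the same notation for submodules of $P$.

   Let $h$ be given by Proposition \ref{prop:homotopy} for $d_j$ and $S_j$. Define $\eta_j$ on $C^\bs(P)$ to be $(-1)^{s_1+\cdots+s_{j-1}}$ times the action of $h$ on the $j$-th factor if $s_j>2d_j$, and to be zero otherwise. Define $\bar\eta_j$ on $C^\bs(P)$ to be $\eta_j$ if $s_j>c_j$, and zero otherwise. Both maps anticommute with $\delta_l$ for $l\neq j$. Hence
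   \begin{equation} \label{eq:eta}
      \delta\eta_j+\eta_j\delta=\delta_j\eta_j+\eta_j\delta_j=\id \quad\mbox{ on $C^\bs(P)$, if $s_j>2d_j$}.
   \end{equation}
   For the same reason, the chain map
   \[ \pi_j=\id-\delta\bar\eta_j-\bar\eta_j\delta=\id-\delta_j\bar\eta_j-\bar\eta_j\delta_j \]
   preserves every $C^\bs(P)$, and is zero on it if $s_j>c_j$.

   \medskip

   {\bf Step 2. Treat the degrees $s>|\bc|$.}

   The nonzero components of $\bar\eta_j$ have the form $\theta^{(j)}$, where $\theta$ is a $d_j$-operator whose target has at least $c_j$ elements. Each $U_l$ is $\bc$-stable, so $\bar\eta_j$ preserves $C(U_l)$, and hence also $C(U)$. Therefore the chain map $\pi=\pi_1\cdots\pi_m$ has these properties:
   \begin{itemize}
      \item it preserves every $C^\bs(U_l)$;
      \item its restriction to $C(U)$ is homotopic to the identity of $C(U)$;
      \item it is zero on $C^\bs(P)$ unless $\bs\leqslant\bc$.
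   \end{itemize}
   In particular, $\pi$ is zero in degrees $s>|\bc|$, so $H^s(C(U))=0$ in these degrees.

   \medskip

   {\bf Step 3. Treat the degree $s=|\bc|$.}

   Let $u\in C^{|\bc|}(U)$ be a cocycle. Write its component in $C^\bc(U)$ as $u_1+\cdots+u_m$ with $u_j\in C^\bc(U_j)$, and put $y_j=\pi(u_j)\in C^\bc(U_j)$. The other components of $u$ are killed by $\pi$. So $u$ is cohomologous in $C(U)$ to
   \[ \pi(u)=y_1+\cdots+y_m. \]
   We have $\delta y_j=\pi(\delta u_j)=0$, because $\delta u_j$ has degree $|\bc|+1$. Since $c_j>2d_j$, \eqref{eq:eta} gives
   \[ y_j=\delta\eta_j(y_j). \]
   On $C^\bc(P)$, the components of $\eta_j$ come from $d_j$-operators whose targets have $c_j-1$ elements. As $U_j$ is $(\bc-\be_j)$-stable, $\eta_j(y_j)$ lies in $C(U_j)$. Thus each $y_j$ is a coboundary in $C(U)$, and so is $u$.
\end{proof}

\section{Proof of main result} \label{sec:proof}

\subsection{} \label{subsec:setup}
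Let $m$, $d$, $r$, $V$ be as in Theorem \ref{main}. Write $V=P/U$, where $P=\bigoplus_\mu M(\bA^\mu)$ with all $|\bA^\mu|\leqslant d$, and $U$ is generated in degree $\leqslant r$. For $i\geqslant 1$, the module $\HH_i(V)$ embeds in $\HH_{i-1}(U)$. Hence
\begin{equation} \label{eq:V and U}
   \reg(V)\leqslant\max\{d,\reg(U)-1\}.
\end{equation}
Also $d\leqslant r-1\leqslant mr-2$, so only $\reg(U)$ needs to be bounded. Denote by $U\langle\bR\rangle$ the submodule of $U$ generated by $U_\bR$. Then $U$ is the sum of the $U\langle\bR\rangle$ with $|\bR|\leqslant r$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
   Take $\bd=(d,\ldots,d)$ and $\bc=(d+r,\ldots,d+r)$. Then $c_j>2d_j$, because $r>d$. Let $U_j$ be the sum of the $U\langle\bR\rangle$ with $|\bR|\leqslant r$ and $|R_j|<r$. By Lemma \ref{lem:stable}, $U_j$ is $(\bc-\be_j)$-stable.

   Since $m\geqslant 2$ and $r\geqslant 1$, every $\bR$ with $|\bR|\leqslant r$ has $|R_j|<r$ for some $j$. So $U=U_1+\cdots+U_m$. Proposition \ref{prop:key} gives $\reg(U)\leqslant m(d+r)-1$, and \eqref{eq:V and U} gives the result.
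\end{proof}

\subsection{}
In this subsection and the next, $k$ is a $\Q$-algebra.

Let $T$ be a finite set, and let $L$ be an irreducible representation of $\Aut(T)$ over $\Q$. The \emph{weight} of $L$ is the least $w$ such that $L$ occurs in $\Q\,\FI([w],T)$. (It is the number of boxes below the first row of the Young diagram of $L$, as in \cite{cef}, but we do not need this description.) An irreducible representation of $\Aut(\bT)$ over $\Q$ is an external tensor product $L_1\boxtimes\cdots\boxtimes L_m$ of irreducibles. Its weight is the vector $\bw\in\N^m$ of the weights of the $L_j$.

For any $\FI^m$-module $Y$, we get a decomposition into $k$-submodules
\[ Y_\bT=\bigoplus_{\bw\in\N^m}Y_\bT[\bw], \]
where $Y_\bT[\bw]$ is the sum of the isotypic components of weight $\bw$. Each $Y_\bT[\bw]$ is an exact functor of $Y$ which commutes with direct sums. By the definition of weight,
\begin{equation} \label{eq:weight bound}
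   M(\bA)_\bT[\bw]=0 \quad\mbox{ unless }\quad \bw\leqslant\#\bA.
\end{equation}

\begin{lemma} \label{lem:weight grows}
   For every morphism $f:\bT\to\bT'$, one has
   \[ f_*(Y_\bT[\bw])\subseteq\bigoplus_{\bw'\geqslant\bw}Y_{\bT'}[\bw']. \]
\end{lemma}

\begin{proof}
   Use $f$ to regard $\bT$ as a subset of $\bT'$, and $\Aut(\bT)$ as a subgroup of $\Aut(\bT')$. Then $f_*$ is $\Aut(\bT)$-equivariant. An irreducible representation of $\Aut(\bT')$ of weight $\bw'$ embeds in $\Q\,\FI^m([\bw'],\bT')$. Each $\Aut(\bT)$-orbit in $\FI^m([\bw'],\bT')$ is isomorphic to $\FI^m(\bB,\bT)$ for some $\bB\subseteq[\bw']$. So the restriction of $Y_{\bT'}[\bw']$ to $\Aut(\bT)$ contains only weights $\leqslant\bw'$, and the lemma follows.
\end{proof}

By Lemma \ref{lem:weight grows}, the components of weight $\geqslant\bw$ form a submodule of $Y$, and so do those of weight $\geqslant\bw$ and $\neq\bw$. Call the quotient $Y[\bw]$. Then $Y[\bw]_\bT=Y_\bT[\bw]$, and $Y\mapsto Y[\bw]$ is an exact functor on $\FI^m$-modules. If only finitely many weights occur in $Y$, then listing them by decreasing $|\bw|$ gives a finite filtration of $Y$ with quotients $Y[\bw]$. In that case,
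\begin{equation} \label{eq:filtration}
   \reg(Y)\leqslant\max_\bw\,\reg(Y[\bw]).
\end{equation}

As for $m=1$, we write $x|_\bB$ for the restriction of $x\in M(\bA)_\bT$ to $\bB\subseteq\bA$. Let $N(\bA)\subseteq M(\bA)$ be the submodule of all $x$ with $x|_\bB=0$ for every $\bB\subsetneq\bA$.

\begin{lemma} \label{lem:weight}
   \begin{enumerate}[(i)]
      \item If $x\in M(\bA)_\bT[\bw]$, and $x|_\bB=0$ for all $\bB\subseteq\bA$ of type $\bw$, then $x=0$.
      \item If $\#\bA=\bw$, then $M(\bA)_\bT[\bw]=N(\bA)_\bT$.
   \end{enumerate}
\end{lemma}

\begin{proof}
   By flat base change, we may assume that $k=\Q$.

   (i) By \eqref{eq:weight bound}, we may assume that $\bw\leqslant\#\bA$. Then $x|_\bB=0$ for all $\bB\subseteq\bA$ of type $\leqslant\bw$. Every irreducible of weight $\bw$ occurs in $M([\bw])_\bT$. So, by semisimplicity, it suffices to show that $x$ is killed by every $\Aut(\bT)$-equivariant map $M(\bA)_\bT\to M([\bw])_\bT$.

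   A \emph{pattern} is a pair $(\bB,\gamma)$ consisting of a subset $\bB\subseteq\bA$ and a morphism $\gamma:\bB\to[\bw]$. To morphisms $f:\bA\to\bT$ and $g:[\bw]\to\bT$, attach the pattern with $\bB=f^{-1}(\im g)$ and $g\gamma=f|_\bB$. Two pairs $(f,g)$ lie in the same $\Aut(\bT)$-orbit exactly when their patterns agree. Hence the equivariant maps are spanned by the maps $E_{\bB,\gamma}$, where $E_{\bB,\gamma}(f)$ is the sum of all $g$ such that $(f,g)$ has pattern $(\bB,\gamma)$.

   Let $F_{\bB,\gamma}$ be the sum of the $E_{\bB',\gamma'}$ over all patterns $(\bB',\gamma')$ extending $(\bB,\gamma)$. By unitriangularity, the $F_{\bB,\gamma}$ also span the equivariant maps. Now $F_{\bB,\gamma}(f)$ is the sum of all $g$ with $g\gamma=f|_\bB$, so $F_{\bB,\gamma}$ factors through restriction to $\bB$. Since $\#\bB\leqslant\bw$, it kills $x$.

   (ii) By \eqref{eq:weight bound}, restriction to a proper subset of $\bA$ kills $M(\bA)_\bT[\bw]$. Conversely, any other weight $\bw'$ occurring in $M(\bA)_\bT$ satisfies $\bw'\leqslant\bw$ and $\bw'\neq\bw$. The subsets of $\bA$ of type $\bw'$ are then proper, so $N(\bA)_\bT[\bw']=0$ by (i).
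\end{proof}

\subsection{}
We return to the notation of Subsection \ref{subsec:setup}.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
   By \eqref{eq:weight bound}, every weight $\bw$ occurring in $U$ has $|\bw|\leqslant d$. Fix such a $\bw$. In view of \eqref{eq:V and U} and \eqref{eq:filtration}, it suffices to show that $\reg(U[\bw])\leqslant mr-1$.

   \medskip

   {\bf Step 1. Embed $U[\bw]$ in a free module with generators of type $\bw$.}

   The restriction maps define a homomorphism
   \[ \varphi:P\to P'=\bigoplus_\mu\ \bigoplus_{\bB\subseteq\bA^\mu,\ \#\bB=\bw}M(\bB). \]
   Let $N\subseteq P'$ be the direct sum of the corresponding submodules $N(\bB)$. By Lemma \ref{lem:weight}(ii), we have $P'[\bw]=N$. By Lemma \ref{lem:weight}(i), $\varphi$ induces an injective homomorphism $P[\bw]\to N$. For any submodule $Y\subseteq P$, exactness shows that the image of $Y[\bw]$ is $\varphi(Y)[\bw]=\varphi(Y)\cap N$.

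   We shall apply Proposition \ref{prop:key} to $P'$, with
   \[ \bd=\bw, \qquad c_j=2w_j+r-|\bw|. \]
   Here $c_j>2w_j$, since $|\bw|\leqslant d<r$. The operators $\theta^{(j)}$ commute with restrictions, so $N$ is $\bc'$-stable for every $\bc'\in\N^m$.

   \medskip

   {\bf Step 2. Write $U[\bw]$ as a sum of stable submodules.}

   The module $U\langle\bR\rangle$ is a quotient of a direct sum of copies of $M(\bR)$. So $U\langle\bR\rangle[\bw]=0$ unless $\bw\leqslant\#\bR$, by \eqref{eq:weight bound}.

   Suppose that $\bw\leqslant\#\bR$ and $|\bR|\leqslant r$. The $m\geqslant 2$ nonnegative integers $|R_l|-w_l$ have sum at most $r-|\bw|$, and $r-|\bw|\geqslant 1$. So each is at most $r-|\bw|$, and at least one is smaller. That is,
   \begin{equation} \label{eq:Rj}
      \#\bR+\bw\leqslant\bc-\be_j
   \end{equation}
   for some $j$.

   For each $j$, let $U_j$ be the sum of the $U\langle\bR\rangle$ over all $\bR$ satisfying \eqref{eq:Rj}. We have shown that $U[\bw]=U_1[\bw]+\cdots+U_m[\bw]$. By Step 1,
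   \[ U[\bw]\cong\sum_{j=1}^m\bigl(\varphi(U_j)\cap N\bigr)\subseteq P'. \]
   Lemma \ref{lem:stable} shows that $\varphi(U_j)$ is $(\bc-\be_j)$-stable relative to $\bw$. Hence so is $\varphi(U_j)\cap N$.

   \medskip

   {\bf Step 3. Bound $\reg(U[\bw])$.}

   Proposition \ref{prop:key} now gives
   \[ \reg(U[\bw])\leqslant|\bc|-1=mr-(m-2)|\bw|-1\leqslant mr-1. \qedhere \]
\end{proof}

\subsection{}
It remains to remove the assumption $d<r$.

\begin{proof}[Proof of Corollary \ref{main_corollary}]
   Apply Lemma \ref{lem:lower} successively with $a=t_0(V)$, $t_0(V)-1,\ldots,\max\{r,0\}$; if $t_0(V)<\max\{r,0\}$, do nothing. This produces a submodule $V'\subseteq V$ with $\HH_i(V')\cong\HH_i(V)$ for all $i\geqslant 1$.

   If $r\leqslant 0$, then $V'=0$. If $r\geqslant 1$, put $d=\min\{t_0(V),r-1\}$. Then $0\leqslant d<r$, $t_0(V')\leqslant d$, and $t_1(V')=r$. By \eqref{eq:presentation}, Theorem \ref{main} applies to $V'$ and gives both inequalities.
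\end{proof}

\section{Sharpness} \label{sec:sharp}

\subsection{}
Let $0\leqslant d<r$ and $c=d+r$. Let $\mathfrak{a}$ be the ideal of $k$ generated by $\binom{r}{1},\ldots,\binom{r}{d}$, and assume that $\bar k=k/\mathfrak{a}$ is nonzero.

We first construct an $\FI$-module in which an element of degree $0$ dies exactly in degree $c$. It is a modification of the example in the introduction of \cite{ce}, where the elements that die have degree $d$. For a finite set $T$, let $W_T$ be the $\bar k$-module with generators $v_B$, for $B\subseteq T$ with $|B|\leqslant d$, and relations
\begin{equation} \label{eq:relation}
   \sum_{B\subseteq A,\ |B|\leqslant d}v_B=0 \qquad (A\subseteq T,\ |A|=r).
\end{equation}
An injection $f$ acts by $v_B\mapsto v_{f(B)}$. As an $\FI$-module over $k$, $W$ is generated by $v_{[0]},\ldots,v_{[d]}$. Its defining relations say that each $v_{[b]}$ is fixed by $\Aut([b])$ and killed by $\mathfrak{a}$, and that \eqref{eq:relation} holds for $A=T=[r]$. So $W$ is generated in degree $\leqslant d$ and related in degree $\leqslant r$.

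\begin{lemma} \label{lem:death}
   The map $\bar k\to W_T$ sending $1$ to $v_\emptyset$ is injective if $|T|<c$, and is zero if $|T|\geqslant c$.
\end{lemma}

\begin{proof}
   By functoriality, only the cases $|T|=c-1$ and $|T|=c$ need to be treated.

   \medskip

   {\bf Case 1: $|T|=c-1$.}

   Choose $D\subseteq T$ with $|D|=d$. Put $\ell(v_B)=(-1)^{|B|}$ if $B\subseteq D$, and $\ell(v_B)=0$ otherwise. Since $|T\setminus D|=r-1$, every $r$-element subset $A$ of $T$ meets $D$. So $\ell$ sends the left side of \eqref{eq:relation} to
   \[ \sum_{B\subseteq A\cap D}(-1)^{|B|}=0. \]
   Thus $\ell$ defines a $\bar k$-linear map $W_T\to\bar k$ with $\ell(v_\emptyset)=1$.

   \medskip

   {\bf Case 2: $|T|=c$.}

   Add up all the relations \eqref{eq:relation}. If $|B|=b$, the coefficient of $v_B$ in the sum is
   \[ \binom{c-b}{r-b}=\binom{r+d-b}{d}=\sum_{l=0}^d\binom{r}{l}\binom{d-b}{d-l}\equiv\binom{d-b}{d} \pmod{\mathfrak{a}}. \]
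   This is $1$ for $b=0$, and $0$ for $1\leqslant b\leqslant d$. Hence $v_\emptyset=0$ in $W_T$.
\end{proof}

\subsection{}
We now place a copy of $W$ in each coordinate, and join the copies by a single relation of degree $0$.

\begin{proof}[Proof of Theorem \ref{sharp}]
   Let $W^{(j)}$ be the $\FI^m$-module with $W^{(j)}_\bT=W_{T_j}$. Pullback along the $j$-th projection is exact and takes $M([b])$ to $M([b\be_j])$. So $W^{(j)}$ is generated in degree $\leqslant d$ and related in degree $\leqslant r$. Let $E$ be the constant $\FI^m$-module with value $\bar k$. Define $J$ and $V$ by the exact sequence
   \begin{equation} \label{eq:four term}
      0\to J\to E\to W^{(1)}\oplus\cdots\oplus W^{(m)}\to V\to 0,
   \end{equation}
   in which the middle map sends $1$ to $(v_\emptyset,\ldots,v_\emptyset)$. Then $V$ is finitely generated, and it is generated in degree $\leqslant d$ and related in degree $\leqslant r$. By Lemma \ref{lem:death},
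   \[ J_\bT=\begin{cases} \bar k & \mbox{ if $|T_j|\geqslant c$ for all $j$},\\ 0 & \mbox{ otherwise}. \end{cases} \]

   Fix $i\geqslant 2$, and take $\bS$ of type $(c+i-2,c,\ldots,c)$. Since $m\geqslant 2$, each of $E,W^{(1)},\ldots,W^{(m)}$ is constant in some coordinate $l$. Its Koszul complex at $\bS$ therefore has the tensor factor $C(M(\emptyset);S_l)$. This factor is contractible by Lemma \ref{lem:koszul}(i), as $S_l\neq\emptyset$. So the two middle terms of \eqref{eq:four term} have acyclic Koszul complexes at $\bS$. Since $|\bS|-i=mc-2$, we obtain
   \[ \HH_i(V)_\bS\cong H^{mc-2}(C(V;\bS))\cong H^{mc}(C(J;\bS)). \]

   Let $K=\bar k\otimes_k C(M(\emptyset);S_1)$. The nonzero summands of $C(J;\bS)$ have $|T_1|\geqslant c$ and $T_j=S_j$ for $j\geqslant 2$. Thus $C(J;\bS)$ is the part of $K$ in degrees $\geqslant c$, shifted by $(m-1)c$. It follows that
   \[ H^{mc}(C(J;\bS))\cong\ker(\delta:K^c\to K^{c+1})\supseteq\delta K^{c-1}. \]
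   The module $\delta K^{c-1}$ is nonzero, because $1\leqslant c\leqslant|S_1|$ and $\bar k\neq 0$. Hence
   \[ t_i(V)\geqslant|\bS|=i+m(d+r)-2. \]
   Theorem \ref{main}(i) supplies the opposite inequality.
\end{proof}

\end{document}
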